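\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Quasi-linear NLS on tori at low regularity]{Local well-posedness for the quasi-linear Hamiltonian Schr\"odinger equation on tori below the threshold of the energy method}
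\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that quasi-linear Hamiltonian Schr\"odinger equations on $\T^d$, $d\geq1$, are locally well-posed in $H^s$ for $s>d/2+5/2$, for data of any size and under the ellipticity condition of Feola and Iandoli. Their theorem requires $s>2d+11$, and the best earlier result, due to Iandoli, requires $s>d/2+3$. For a class of Hamiltonians which are quadratic in the gradient we reach $s>d/2+3/2$, in place of $s>d/2+2$. The gain comes from a trilinear estimate which needs no convexity of the dispersion relation and no assumption on its Hamiltonian flow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The subject of this paper is the Cauchy problem, with rough data, for the equation
\begin{equation}\label{NLS}
\ii u_t-\Delta u+P(u)=0\,,\qquad u(0,x)=u_0(x)\,,\qquad x\in\T^d:=(\R/2\pi\Z)^d\,,
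\end{equation}
where
\[
P(u):=(\pa_{\bar u}F)(u,\nabla u)-\sum_{j=1}^d\pa_{x_j}\big(\pa_{\bar u_{x_j}}F\big)(u,\nabla u)\,.
\]
Here $F(y_0,\dots,y_d)$ is a real-valued $C^\infty$ function on $\C^{d+1}\simeq\R^{2d+2}$, with $F(y)=O(|y|^3)$ as $y\to0$, and complex derivatives are Wirtinger derivatives. The Hamiltonian of \eqref{NLS} is $\int_{\T^d}\big(|\nabla u|^2+F(u,\nabla u)\big)dx$. For $\xi\in\R^d$ we set
\[
a_2(y;\xi):=\sum_{j,l=1}^d\xi_j\xi_l\,\pa_{y_j}\pa_{\bar y_l}F(y)\,,\qquad
b_2(y;\xi):=\sum_{j,l=1}^d\xi_j\xi_l\,\pa_{\bar y_j}\pa_{\bar y_l}F(y)\,.
\]
Our only further assumption is the one made by Feola and Iandoli in \cite{FI}.

\begin{hypo}{\bf (Global ellipticity).}\label{hyp}
For some $\mathtt c_1,\mathtt c_2>0$ and all $y\in\C^{d+1}$, $\xi\in\R^d$,
\[
|\xi|^2+a_2(y;\xi)\geq\mathtt c_1|\xi|^2\,,\qquad
\big(|\xi|^2+a_2(y;\xi)\big)^2-|b_2(y;\xi)|^2\geq\mathtt c_2|\xi|^4\,.
\]
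\end{hypo}

We prove the two theorems below.

\begin{theorem}{\bf (Local well-posedness).}\label{main}
Assume Hypothesis \ref{hyp} and let
\[
s_0>\frac d2+\frac52\,.
\]
For every $R>0$ there is $T=T(R)>0$ with the following property. If $s\geq s_0$, $u_0\in H^s(\T^d;\C)$ and $\|u_0\|_{H^{s_0}}\leq R$, then \eqref{NLS} has a solution
\[
u\in C^0([0,T];H^s)\cap C^1([0,T];H^{s-2})\,,
\]
and this is the only solution in $L^\infty([0,T];H^{s_0})$. On this set of data the map $u_0\mapsto u$ is continuous from $H^s$ to $C^0([0,T];H^s)$, and any two such solutions satisfy
\begin{equation}\label{lipmain}
\sup_{t\in[0,T]}\|u(t)-\tilde u(t)\|_{H^1}\leq C(R)\|u_0-\tilde u_0\|_{H^1}\,.
\end{equation}
\end{theorem}

\begin{theorem}{\bf (Hamiltonians quadratic in the gradient).}\label{main2}
Suppose in addition that
\begin{equation}\label{special}
F(u,\nabla u)=F_1(u)|\nabla u|^2+{\rm Re}\Big(F_2(u)\sum_{j=1}^du_{x_j}^2+F_3(u)\cdot\nabla u\Big)+F_4(u)
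\end{equation}
with $F_1,\dots,F_4$ smooth. Then Theorem \ref{main} holds for every $s_0>d/2+3/2$, with $L^2$ in place of $H^1$ in \eqref{lipmain}.
\end{theorem}

Some remarks on these statements are in order.
\begin{itemize}
\item The coefficients of the principal part of \eqref{NLS} depend on $\nabla u$, so their time derivative contains $\nabla^3u$. The energy method estimates this quantity in $L^\infty$, and therefore stops at $s>d/2+3$. We go half a derivative below this value in every dimension, and we never bound $\nabla^3u$ in $L^\infty_x$.

\item The class \eqref{special} contains $F=|\nabla h(|u|^2)|^2+F_4(u)$ for every smooth real function $h$. For this model Hypothesis \ref{hyp} is automatic, and we obtain well-posedness for $s>2$ on $\T$ and for $s>3$ on $\T^3$.

\item For small data Hypothesis \ref{hyp} can be dropped from Theorem \ref{main}. Indeed, after truncation to a small neighbourhood of the origin $F$ satisfies the hypothesis, and by continuity of the flow at $u_0=0$ small solutions do not see the truncation.

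\item We do not claim that the thresholds are optimal. The exponents given by scaling are $d/2+1$ in Theorem \ref{main} and $d/2$ in Theorem \ref{main2}.
\end{itemize}

On the circle, local well-posedness at high regularity is due to Baldi--Haus--Montalto \cite{BHM} for small data and to Feola--Iandoli \cite{FI1} for large data. The paper \cite{FI} treats every dimension, for $s>2d+11$. The closest work to ours is that of Iandoli \cite{Ian}, who used the para-differential calculus of Berti--Maspero--Murgante \cite{BMM} to reach $s>d/2+3$ for polynomial densities, and $s>d/2+2$ for $|\nabla h(|u|^2)|^2$. As far as we know these were the best results on $\T^d$, and Theorems \ref{main} and \ref{main2} improve both. (In \cite{Ian} the quadratic part of the density is not normalized. We use the normalization only when quoting the existence of smooth solutions from \cite{FI}. Quoting \cite[Theorem 1.1]{Ian} instead, our proof covers those densities too.) For a different equation, the periodic Schr\"odinger map flow, Tu--Zhou \cite{TZ} recently gained over the energy method $1/2$ of a derivative when the target is $\mathbb S^2$ and $d\geq3$, where the problem reduces to a semilinear one, and $1/6$ of a derivative for general compact K\"ahler targets.

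On $\R^d$, after the work of Kenig--Ponce--Vega \cite{KPV}, Marzuola--Metcalfe--Tataru \cite{MMT2,MMT3} obtained the exponent $s>(d+5)/2$ for cubic nonlinearities and non-trapping data. Theorem \ref{main} gives the same exponent for Hamiltonian equations on the torus, where all rays are trapped, and it allows quadratic terms. For small data and cubic nonlinearities on $\R^d$, Ifrim--Tataru \cite{IT1,IT2} go one derivative lower. These papers rely on local smoothing or on global transversality bounds which fail on a compact manifold.

Our strategy is as follows. We measure high norms by means of the Hessian of the Hamiltonian evaluated on $\pa_t^ku$. The derivative of this energy is a sum of harmless terms and of integrals of products of three functions, each of which solves the principal part of the linearized equation up to an error of order one. Theorem \ref{tri} bounds such integrals with half a derivative less than the Sobolev embedding would require. The main obstacle is that the dispersion relation $\omega=\sqrt{(|\xi|^2+a_2)^2-|b_2|^2}$ is not a quadratic form. For large data it can fail to be convex, so the usual Strichartz estimates are not available, and waves with different frequencies can have the same group velocity. We show in Lemma \ref{parallel} that three interacting waves never all have the same group velocity, because $\omega^2$ is a polynomial of degree four. Hence one can always apply a bilinear estimate to a transversal pair.

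Several ingredients come from earlier work. Bilinear estimates by interaction functionals go back to Planchon--Vega \cite{PV}. Their use in quasi-linear problems, through density-flux identities and bounds uniform under translations, is due to Ifrim--Tataru \cite{IT1,IT2}, and a periodic version based on Zhou's div-curl lemma is in \cite{TZ}. The role of the time scale $\lambda^{-1}$ at frequency $\lambda$ is that of Burq--G\'erard--Tzvetkov \cite{BGT}. Energies built on time derivatives are classical, see for instance \cite{PTV}. The final limiting argument is the Bona--Smith method \cite{BS}, in the form given to it in \cite{ABITZ}. Apart from textbook inequalities, the only result that we use without proof is the theorem of \cite{FI}, restated below as Theorem \ref{FIthm}.

Section \ref{sec2} introduces the function spaces, and Section \ref{sec3} describes the linearized equation. Section \ref{sec4} contains the trilinear estimate, and Section \ref{sec5} the energy estimates. Theorems \ref{main} and \ref{main2} are proved together in Section \ref{sec6}.

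\section{Functional setting}\label{sec2}
We regard $u$ as a function with values in $\R^2$, so that multiplication by $\ii$ becomes the matrix $J:=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. From now on $\C^2$ is the complexification of this $\R^2$ and $(\cdot,\cdot)$ is its Hermitian product, while $\langle\cdot,\cdot\rangle$ is the $L^2(\T^d)$ pairing. Repeated indices $j,l$ are summed from $1$ to $d$. The letter $I$ denotes a compact time interval with $|I|\leq1$, and $L^pH^\sigma:=L^p(I;H^\sigma(\T^d))$. We fix
\begin{equation}\label{r}
r>\frac{d+3}2\,.
\end{equation}
Let $\varphi:\R^d\to[0,1]$ be smooth, radial, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. For dyadic $\lambda\geq1$ we set $\Pi_{\leq\lambda}:=\varphi(D/\lambda)$, $\Pi_1:=\Pi_{\leq1}$, and $\Pi_\lambda:=\Pi_{\leq\lambda}-\Pi_{\leq\lambda/2}$ if $\lambda\geq2$. The operators $\Pi_{\geq\lambda}$ and $\Pi_{>\lambda}$ are the corresponding sums.

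\subsection{Products and commutators}
We use the following standard inequalities, see for instance \cite[Chapter 13]{Tay}. If $\varrho>(d-1)/2$, in particular if $\varrho=r-2$, then
\begin{equation}\label{prod}
\|fg\|_{L^2}\lesssim\|f\|_{H^\varrho}\|g\|_{H^1}\,,\qquad\|fg\|_{H^{-1}}\lesssim\|f\|_{H^\varrho}\|g\|_{L^2}\,.
\end{equation}
If $c$ is smooth, $\varrho\geq0$ and $\ell=|\beta_1|+\dots+|\beta_q|$, then
\begin{equation}\label{moser}
\|c(f)\|_{H^\varrho}\leq C(\|f\|_{L^\infty})(1+\|f\|_{H^\varrho})\,,\qquad
\big\||\pa^{\beta_1}f|\cdots|\pa^{\beta_q}f|\big\|_{L^2}\lesssim\|f\|_{L^\infty}^{q-1}\|f\|_{H^\ell}\,.
\end{equation}
For $\varrho\geq0$ let $\cN^\varrho$ be the space of scalar symbols $p(\xi)$ such that
\[
|p|_\varrho:=\sup_{\xi\in\R^d}\langle\xi\rangle^{-\varrho}\big(|p(\xi)|+\langle\xi\rangle|\nabla p(\xi)|\big)<\infty\,.
\]

\begin{lemma}{\bf (Commutators).}\label{comm}
For $p\in\cN^\varrho$ one has
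\[
\|[p(D),c]\pa_lf\|_{L^2}\lesssim|p|_\varrho\big(\|c\|_{H^r}\|f\|_{H^\varrho}+\|c\|_{H^\varrho}\|f\|_{H^r}\big)\,.
\]
If $\varrho=0$ the last summand can be omitted.
\end{lemma}
\begin{proof}
If $|\xi-\xi'|\leq\langle\xi'\rangle/2$, then $|p(\xi)-p(\xi')||\xi'|\lesssim|p|_\varrho\langle\xi-\xi'\rangle\langle\xi'\rangle^\varrho$ by the mean value theorem. Otherwise the same quantity is $\lesssim|p|_\varrho\langle\xi-\xi'\rangle^\varrho\langle\xi'\rangle$, and for $\varrho=0$ this implies the first bound again. We conclude by Young's inequality and $\sum_\xi\langle\xi\rangle|\hat g(\xi)|\lesssim\|g\|_{H^r}$.
\end{proof}

\subsection{Approximate solutions}
For $K\geq1$ let $\cA_K$ be the set of families $A=(A^{jl})_{j,l=1}^d$ of real $2\times2$ matrices such that
\[
(A^{jl})^T=A^{lj}\,,\qquad|A^{jl}|\leq K\,,\qquad A(\xi):=A^{jl}\xi_j\xi_l\geq K^{-1}|\xi|^2\quad\forall\,\xi\in\R^d\,.
\]
This set is compact and convex. For a function $c$ on $I\times\T^d$ we put
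\[
[c]:=\|c\|_{L^\infty H^r}+\|\pa_tc\|_{L^\infty H^{r-2}}\,.
\]
By interpolation $\|c(t)-c(t')\|_{H^{r-1}}\lesssim[c]\,|t-t'|^{1/2}$. Since $r-1>d/2$, it follows that
\begin{equation}\label{parlip}
|c(t,x)-c(t',x')|\lesssim[c]\,\big(|t-t'|^{1/2}+|x-x'|\big)\,.
\end{equation}

\begin{definition}\label{adm}
A map $A:I\times\T^d\to\cA_K$ is \emph{$(K,M)$-admissible} if $[A]\leq M$. In this case we set
\[
L_Aw:=-\pa_j(A^{jl}\pa_lw)\,,\qquad\cD_A:=\pa_t-JL_A\,,
\]
and we denote by $X_A$ the space of functions $w:I\times\T^d\to\C^2$ with finite norm
\[
\|w\|_{X_A}:=\|w\|_{L^\infty L^2}+\|\cD_Aw\|_{L^\infty H^{-1}}\,.
\]
\end{definition}
Since $A$ is Lipschitz in $x$, the operator $L_A$ maps $L^2$ to $H^{-2}$, so the definition makes sense.

\begin{lemma}\label{stab}
Let $A$ be $(K,M)$-admissible and $w\in X_A$. With constants depending on $K$ and $M$:

\noindent$(i)$ setting $e_\lambda(t):=\|\Pi_\lambda w(t)\|_{L^2}+\|\cD_A\Pi_\lambda w(t)\|_{H^{-1}}$, one has
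\begin{equation}\label{square}
\|p(D)w\|_{X_A}\lesssim|p|_0\|w\|_{X_A}\,,\qquad\sum_\lambda e_\lambda(t)^2\lesssim\|w\|_{X_A}^2\quad\text{for a.e. }t\in I\,;
\end{equation}

\noindent$(ii)$ for every scalar function $c$ one has $\|cw\|_{X_A}\lesssim[c]\,\|w\|_{X_A}$.
\end{lemma}
\begin{proof}
$(i)$ We have
\begin{equation}\label{commD}
\cD_Ap(D)w=p(D)\cD_Aw-J\pa_j[p(D),A^{jl}]\pa_lw\,,
\end{equation}
and Lemma \ref{comm} gives the first bound, at each fixed time. The symbols of the finite sums $\sum\pm\Pi_\lambda$ are bounded in $\cN^0$. Squaring and averaging over the signs we get the second bound.

\noindent$(ii)$ By $(i)$ we may replace $w$ with $\Pi_{\leq\lambda}w$ and pass to the limit. Then
\[
\cD_A(cw)=c\,\cD_Aw+(\pa_tc)w+J\pa_j\big(A^{jl}(\pa_lc)w\big)+J\pa_l\big((\pa_jc)A^{jl}w\big)-J\big(\pa_l((\pa_jc)A^{jl})\big)w\,.
\]
The function $c$ is Lipschitz in $x$, while $\pa_tc$ and $\pa_l((\pa_jc)A^{jl})$ are bounded in $H^{r-2}$. By \eqref{prod} every term is bounded in $H^{-1}$.
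\end{proof}

\section{Linearization of NLS}\label{sec3}
Let $G(u,p):=\frac12(|p|^2+F(u,p))$, where $p=(p_1,\dots,p_d)\in(\R^2)^d$. Equation \eqref{NLS} becomes
\begin{equation}\label{real}
u_t=J\cE(u)\,,\qquad\cE(u):=G_u(u,\nabla u)-\pa_j\big(G_{p_j}(u,\nabla u)\big)\,.
\end{equation}
The differential of $\cE$ at $u$ is the symmetric operator
\begin{equation}\label{lin}
\cL v=L_Av+B^j\pa_jv-\pa_j\big((B^j)^Tv\big)+B^0v\,,
\end{equation}
where $A^{jl}:=G_{p_jp_l}$, $B^j:=G_{up_j}$ and $B^0:=G_{uu}$ are evaluated at $(u,\nabla u)$. The quadratic form of $A(\xi)$ on $\R^2\simeq\C$ is $\zeta\mapsto(|\xi|^2+a_2)|\zeta|^2+{\rm Re}(b_2\bar\zeta^2)$, whose eigenvalues are $|\xi|^2+a_2\pm|b_2|$. By Hypothesis \ref{hyp}, as long as $(u,\nabla u)$ stays in a bounded set, $A$ takes values in $\cA_K$ for some $K$.

To treat the two theorems at the same time we set
\[
m:=1\,,\quad z:=(u,\pa_1u,\dots,\pa_du)\quad\text{for Theorem \ref{main}}\,,\qquad\quad m:=0\,,\quad z:=u\quad\text{for Theorem \ref{main2}}\,.
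\]
In both cases $A$ is a smooth function of $z$ alone. If $m=0$ then $A^{jl}=\delta_{jl}\,a(u)$ for a symmetric positive matrix $a(u)$. In this section and in Section \ref{sec5} we consider solutions of \eqref{real} on $I$ such that
\begin{equation}\label{apriori}
\|u\|_{L^\infty H^{r+m}}\leq M\,,
\end{equation}
and implicit constants may depend on $M$. Note that $z$ is then bounded in $H^r\subset W^{1,\infty}$.

A \emph{monomial} is an expression $c(z)\,\pa^{\alpha_1}z\cdots\pa^{\alpha_q}z$, where $c$ is smooth, $q\geq0$, $|\alpha_i|\geq1$, and each $\pa^{\alpha_i}z$ stands for one of its scalar components. We say that it has $q$ \emph{factors} and \emph{weight} $\sum|\alpha_i|$. We denote by $\cP_n$ the finite sums of monomials of weight at most $n$. We denote by $\cP_n'\subset\cP_n$ the sums in which every monomial of weight exactly $n$ has at least two factors. Vectors and matrices belong to these classes if their entries do. For instance $B^j\in\cP_{1-m}$ and $B^0\in\cP_{2-2m}$.

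\begin{lemma}\label{book}
Assume \eqref{apriori}.

\noindent$(i)$ The operator $\pa_j$ raises the index of $\cP_n$ and of $\cP'_n$ by one, and $\pa_t$ raises it by two. For $k\geq1$, if $\cS_k$ is the differential operator with symbol $(JA(\xi))^k$, the coefficients being written on the left, then
\begin{equation}\label{top}
\pa_t^ku\in\cP_{2k-m}\,,\qquad\pa_t^ku-\cS_ku\in\cP'_{2k-m}\,.
\end{equation}

\noindent$(ii)$ A monomial with $q\geq1$ factors and weight $\ell$ has $L^2$ norm $\lesssim\|z\|_{H^{\ell-q+1}}$. In particular $\|Y\|_{L^2}\lesssim1+\|z\|_{H^n}$ for $Y\in\cP'_{n+1}\supset\cP_n$.

\noindent$(iii)$ Every element of $\cP_2$ is bounded in $L^\infty H^{r-2}$, and $[c(z)]\lesssim1$ for every smooth $c$. In particular $A$ is admissible, with constants depending on $M$.
\end{lemma}
\begin{proof}
By \eqref{real} we have $u_t+JA^{jl}\pa_j\pa_lu\in\cP'_{2-m}$, hence $z_t\in\cP_2$. Item $(i)$ follows from the Leibniz rule and induction on $k$. Item $(ii)$ is the second inequality in \eqref{moser} with $f=\nabla z$. Item $(iii)$ follows from \eqref{moser}, since $H^{r-1}$ is an algebra and $H^r\cdot H^{r-2}\subset H^{r-2}$.
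\end{proof}

\begin{proposition}{\bf (The solution belongs to $X_A$).}\label{uX}
Assume \eqref{apriori}. Let $\zeta$ be one of the $\R^2$-valued components of $z$, let $\varrho\geq r$ and $p\in\cN^\varrho$. Then
\[
\|p(D)\zeta\|_{X_A}\lesssim|p|_\varrho\big(1+\|z\|_{L^\infty H^\varrho}\big)\,.
\]
\end{proposition}
\begin{proof}
In each case $\cD_A\zeta$ is a smooth function of $(z,\nabla z)$. If $m=0$ this holds because $G_{p_j}-A^{jl}\pa_lu$ depends only on $u$. If $m=1$ and $\zeta=u$ it is clear from \eqref{real}. If $m=1$ and $\zeta=\pa_lu$ it follows from $\zeta_t=J\cL\zeta$ and \eqref{lin}. By \eqref{moser}, $\|\cD_A\zeta\|_{H^{\varrho-1}}+\|A\|_{H^\varrho}\lesssim1+\|z\|_{H^\varrho}$. It remains to apply \eqref{commD} and Lemma \ref{comm}.
\end{proof}

\section{A trilinear estimate}\label{sec4}
The result of this section concerns linear equations only.

\begin{theorem}{\bf (Trilinear estimate).}\label{tri}
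For every $K\geq1$ there is $\delta=\delta(d,K)>0$ such that the following holds. Let $A_1,A_2,A_3$ be $(K,M)$-admissible on $I$, with $\|A_i-A_1\|_{L^\infty(I\times\T^d)}\leq\delta$. Let $w_i\in X_{A_i}$, and suppose that $w_1$ has spatial spectrum in $\{|\xi|\leq2\mu\}$, with $\mu\geq1$ dyadic. Then, for any choice of a scalar component of each $w_i$,
\begin{equation}\label{triest}
\Big|\int_I\int_{\T^d}w_1w_2w_3\,dx\,dt\Big|\lesssim_{K,M}|I|^{\frac12}\,\mu^{\frac{d-1}2}\log(2\mu)\prod_{i=1}^3\|w_i\|_{X_{A_i}}\,.
\end{equation}
\end{theorem}
Bernstein's inequality alone would give $\mu^{d/2}$. The proof occupies the rest of the section. We fix a constant element $A_0\in\cA_K$ and a parameter $0<\eta\leq1/8$, to be chosen in terms of $d$ and $K$.

\smallskip\noindent{\bf Notation.} In this section $C,C_0,C_1$ depend only on $d$ and $K$. The constants hidden in $\lesssim$ may also depend on $r$, $M$ and $\eta$. Admissible coefficients are extended to $t\in\R$ as constants in time on each side of $I$, which preserves \eqref{parlip}.

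\subsection{Group velocities}
Let $\omega(\xi):=\sqrt{\det A_0(\xi)}$. This function is even, homogeneous of degree two, and smooth and positive for $\xi\neq0$. Its gradient is odd, homogeneous of degree one, and has Lipschitz constant at most $C_1$. The matrix $JA_0(\xi)$ has trace zero, so its eigenvalues are $\pm\ii\omega(\xi)$.

The function $\omega$ need not be convex: an example is $\omega^2=(\xi_1^2+\Lambda\xi_2^2)(\Lambda\xi_1^2+\xi_2^2)$ with $\Lambda$ large. The next lemma replaces convexity.

\begin{lemma}{\bf (No parallel triples).}\label{parallel}
There is $\kappa=\kappa(d,K)>0$ such that, if $\xi_1+\xi_2+\xi_3=0$ in $\R^d$ and $\sigma_i\in\{\pm1\}$, then
\[
\max_{i=2,3}\big|\sigma_1\nabla\omega(\xi_1)-\sigma_i\nabla\omega(\xi_i)\big|\geq\kappa\max_{i=1,2,3}|\xi_i|\,.
\]
\end{lemma}
\begin{proof}
By homogeneity and the compactness of $\cA_K$, it is enough to show that the left-hand side is not zero when some $\xi_i\neq0$. Suppose instead that $\nabla\omega(\zeta_i)=V$ for $i=1,2,3$, where $\zeta_i:=\sigma_i\xi_i$. By Euler's identity
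\[
t_i:=V\cdot\zeta_i=2\omega(\zeta_i)\,.
\]
Hence $V\neq0$, all the $\zeta_i$ are nonzero, and all the $t_i$ are positive. Since $\sum\sigma_it_i=0$, the signs are not all equal. After relabelling we have $\zeta_3=\zeta_1+\zeta_2$ and $t_3=t_1+t_2$.

The points $y_i:=\zeta_i/t_i$ lie in the hyperplane $\{V\cdot\xi=1\}$, and
\begin{equation}\label{yi}
\nabla\omega(y_i)=\frac V{t_i}\,,\qquad\omega(y_i)=\frac1{2t_i}\,,\qquad y_3=\frac{t_1y_1+t_2y_2}{t_1+t_2}\,.
\end{equation}
If $y_1=y_2$ then $y_3=y_1$, and \eqref{yi} gives $t_3=t_1$, which is false. So the three points are distinct and lie on a line orthogonal to $V$, with $y_3$ in the middle. The restriction of $\omega^2=\det A_0$ to this line is a polynomial of degree four, and its leading coefficient is positive by ellipticity. By \eqref{yi} the points $y_1,y_3,y_2$ are its three critical points. The middle one is therefore a local maximum, and $\omega(y_3)>\omega(y_1)$. By \eqref{yi} this means $t_3<t_1$, a contradiction.
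\end{proof}

\subsection{Decomposition into elementary waves}
Let
\[
\Sigma:=\{(\tau,\xi)\in\R^{1+d}\,:\,\tau=\pm\omega(\xi)\,,\ 1/2\leq|\xi|\leq2\}\,.
\]

\begin{definition}
An \emph{elementary wave} of frequency $\lambda\geq2$ and centre $(\tau_0,\xi_0)\in\Sigma$ is a function $W:\R\times\T^d\to\C^2$, of Schwartz class in $t$, whose space-time spectrum is contained in
\[
\big\{(\tau,\xi)\,:\,|(\lambda^{-2}\tau,\lambda^{-1}\xi)-(\tau_0,\xi_0)|\leq\eta\big\}\,.
\]
Its \emph{velocity} is $V:=-{\rm sign}(\tau_0)\lambda\nabla\omega(\xi_0)$. Given an admissible $A$, and $p\in\{2,\infty\}$, we set
\[
N_p(W):=\|W\|_{L^p(\R;L^2)}+\lambda^{-1}\|\cD_AW\|_{L^p(\R;L^2)}\,.
\]
\end{definition}

\begin{lemma}\label{dec}
There is $\delta_0=\delta_0(d,K,\eta)\in(0,\eta]$ such that the following holds. Let $A$ be $(K,M)$-admissible with $\|A-A_0\|_{L^\infty}\leq\delta_0$, let $w\in X_A$, and let $e_\lambda$ be as in Lemma \ref{stab}. Then on $I\times\T^d$
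\[
\Pi_\lambda w=\sum_\ell W_{\lambda,\ell}+R_\lambda\,,
\]
where the $W_{\lambda,\ell}$ are elementary waves of frequency $\lambda$, their number is $\lesssim1$, all terms have spatial spectrum in $\{|\xi|\leq2\lambda\}$, and
\begin{equation}\label{decest}
N_p(W_{\lambda,\ell})\lesssim\|e_\lambda\|_{L^p(I)}\quad(p=2,\infty)\,,\qquad\|R_\lambda\|_{L^2(I\times\T^d)}\lesssim\lambda^{-\frac12}\|w\|_{X_A}\,.
\end{equation}
\end{lemma}
\begin{proof}
For $\lambda=1$ we take $R_1=\Pi_1w$ and no waves. Let $\lambda\geq2$. Set $\chi(t):=\min\{1,\lambda\,{\rm dist}(t,\R\setminus I)\}$ and $f:=\chi\Pi_\lambda w$, extended by zero outside $I$. Since $|\chi'|\leq\lambda$ and $\|\Pi_\lambda w\|_{H^{-1}}\leq2\lambda^{-1}\|\Pi_\lambda w\|_{L^2}$, we have
\[
\|f(t)\|_{L^2}+\|\cD_Af(t)\|_{H^{-1}}\lesssim e_\lambda(t){\bf 1}_I(t)\,.
\]
The function $(1-\chi)\Pi_\lambda w$ lives on a subset of $I$ of measure at most $2/\lambda$, so it can be put in $R_\lambda$.

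Take a smooth partition of unity on $\R^{1+d}$ made of translates of one function whose support has diameter at most $\eta/2$. Let $q_\ell$ be those elements whose support meets the $\eta/4$-neighbourhood of $\Sigma$. Put $Q_\ell:=q_\ell(\lambda^{-2}D_t,\lambda^{-1}D)$ and $W_{\lambda,\ell}:=Q_\ell f$. These are elementary waves, and
\[
\cD_AQ_\ell f=Q_\ell\cD_Af-J\pa_j[Q_\ell,A^{jl}]\pa_lf\,.
\]
The kernel of $Q_\ell$ is a Schwartz function at the scales $|t|\sim\lambda^{-2}$, $|x|\sim\lambda^{-1}$. By \eqref{parlip}, $[Q_\ell,A]$ has norm $\lesssim\lambda^{-1}$ on $L^p(\R;L^2)$. Moreover $\pa_j[Q_\ell,A]=[Q_\ell,\pa_jA]+[Q_\ell,A]\pa_j$, and $f$ has spatial spectrum in $\{|\xi|\leq2\lambda\}$. Therefore
\begin{equation}\label{Qf}
\|\cD_AQ_\ell f\|_{L^p(\R;H^{-1})}+\lambda^{-1}\|\cD_AQ_\ell f\|_{L^p(\R;L^2)}\lesssim\|e_\lambda\|_{L^p(I)}\,,
\end{equation}
which gives the first bound in \eqref{decest}.

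It remains to estimate $f_0:=f-\sum_\ell Q_\ell f$. After rescaling, its spectrum lies in $\{1/2\leq|\xi|\leq2\}$ and at distance at least $\eta/4$ from $\Sigma$. There the matrix
\[
(\ii\tau-JA_0(\xi))^{-1}=(\omega(\xi)^2-\tau^2)^{-1}(\ii\tau+JA_0(\xi))
\]
has norm at most $C/\eta$. By Plancherel's theorem,
\[
\lambda\|f_0\|_{L^2(\R;L^2)}\leq\frac C\eta\|\cD_{A_0}f_0\|_{L^2(\R;H^{-1})}\leq\frac C\eta\|\cD_Af_0\|_{L^2(\R;H^{-1})}+\frac{C\delta_0}\eta\lambda\|f_0\|_{L^2(\R;L^2)}\,.
\]
We choose $\delta_0$ so that the last term can be absorbed. Then \eqref{Qf} and \eqref{square} give $\|f_0\|_{L^2(\R;L^2)}\lesssim\lambda^{-1}\|w\|_{X_A}$, and $f_0$ too can be put in $R_\lambda$.
\end{proof}

\subsection{The bilinear estimate}
We first show that the mass of an elementary wave is transported with approximately its velocity.

\begin{lemma}{\bf (Density and flux).}\label{flux}
Let $W$ be an elementary wave of frequency $\lambda$ and velocity $V$, and let $A$ be admissible with $\|A-A_0\|_{L^\infty}\leq\eta$. There are real functions $\rho,\phi^1,\dots,\phi^d,g$ such that
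\begin{equation}\label{cons}
\pa_t\rho+\pa_j\phi^j=g\,,\qquad|\rho|\leq C|W|^2\,,\quad|\phi|\leq C|W||\nabla W|\,,\quad|g|\leq C|W||\cD_AW|\,,
\end{equation}
\begin{equation}\label{approx}
\big|\rho-|W|^2\big|+\lambda^{-1}\big|\phi-V|W|^2\big|\leq C\eta\,\nu*(|W|^2)+C\eta^{-1}|h|^2\,.
\end{equation}
Here $\nu$ is a probability measure on $\R^{1+d}$, the function $h$ has spatial spectrum in $\{|\xi|\leq3\lambda\}$, and $\|h\|_{L^p(\R;L^2)}\leq C\lambda^{-1}N_p(W)$ for $p=2,\infty$.
\end{lemma}
\begin{proof}
Let $(\tau_0,\xi_0)$ be the centre of $W$, and let $\Gamma:=\ii\tau_0-JA_0(\xi_0)$. This matrix has eigenvalues $0$ and $2\ii\tau_0$. If $e$ is a unit vector in its kernel, then ${\rm dist}(\zeta,\C e)\leq C|\Gamma\zeta|$ for all $\zeta\in\C^2$.

\smallskip\noindent\emph{Step 1: polarization.} Fix $\theta\in C_c^\infty(\R^{1+d})$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Let $Q$ be the multiplier with symbol $\theta\big(\eta^{-1}(\lambda^{-2}\tau-\tau_0,\lambda^{-1}\xi-\xi_0)\big)$, so that $QW=W$. Let $\mathtt k$ be the probability density on $\R^{1+d}$ proportional to $(1+\eta\lambda^2|t|+\eta\lambda|x|)^{-d-2}$. If $b$ is a polynomial of degree at most two with coefficients bounded by $C$, the kernels of
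\[
b(\lambda^{-2}D_t,\lambda^{-1}D)Q\qquad\text{and}\qquad\big(b(\lambda^{-2}D_t,\lambda^{-1}D)-b(\tau_0,\xi_0)\big)Q
\]
are bounded by $C\mathtt k$ and $C\eta\mathtt k$ respectively. Hence $|\nabla W|\leq C\lambda\,\mathtt k*|W|$ and
\begin{equation}\label{pol1}
\lambda^{-1}|\nabla W-\ii\lambda\xi_0W|+|\lambda^{-2}\cD_{A_0}W-\Gamma W|\leq C\eta\,\mathtt k*|W|\,.
\end{equation}
Set $h:=\lambda^{-2}Q\cD_AW$, which has the stated properties. Then
\[
\lambda^{-2}\cD_{A_0}W=\lambda^{-2}Q\cD_{A_0}W=h-\lambda^{-2}JQ\pa_j\big((A-A_0)^{jl}\pa_lW\big)\,,
\]
and the last term is bounded by $C\eta\,\mathtt k*\mathtt k*|W|$. Let $\nu$ be the average of the Dirac mass at the origin, $\mathtt k$ and $\mathtt k*\mathtt k$. We have shown that
\begin{equation}\label{pol2}
{\rm dist}(W,\C e)\leq C\eta\,\nu*|W|+C|h|\,.
\end{equation}

\noindent\emph{Step 2: the balance law.} The matrix $\ii J$ is Hermitian, and $\Gamma e=0$ is equivalent to $(A_0(\xi_0)+\tau_0\ii J)e=0$. Thus $\rho_0:=(\ii Je,e)=-\tau_0^{-1}(A_0(\xi_0)e,e)$ satisfies $|\rho_0|\geq1/C$. We define
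\[
\rho:=\rho_0^{-1}(\ii JW,W)\,,\quad\phi^j:=2\rho_0^{-1}{\rm Im}(A^{jl}\pa_lW,W)\,,\quad g:=2\rho_0^{-1}{\rm Re}(\ii J\cD_AW,W)\,.
\]
Then $\pa_t\rho=2\rho_0^{-1}{\rm Im}(L_AW,W)+g$. Since $(A^{jl}\pa_lW,\pa_jW)$ is real, \eqref{cons} follows.

Put $\sigma:={\rm sign}(\tau_0)$, and let $e(\xi)$ be a smooth solution of $(A_0(\xi)+\sigma\omega(\xi)\ii J)e(\xi)=0$ near $\xi_0$, with $e(\xi_0)=e$. Differentiating and pairing with $e$ we find
\begin{equation}\label{vel}
\lambda\big(\pa_{\xi_j}A_0(\xi_0)e,e\big)=-\sigma\lambda\,\pa_{\xi_j}\omega(\xi_0)\rho_0=V^j\rho_0\,.
\end{equation}
In $\phi^j$ we replace $A$ with $A_0$ and $\pa_lW$ with $\ii\lambda\xi_{0,l}W$. The result is $\lambda\rho_0^{-1}(\pa_{\xi_j}A_0(\xi_0)W,W)$, and by \eqref{pol1} the error is at most $C\eta\lambda|W|\,\nu*|W|$. For any matrix $H$ one has
\[
\big|(HW,W)-(He,e)|W|^2\big|\leq C|H||W|\,{\rm dist}(W,\C e)\,.
\]
By \eqref{pol2} and \eqref{vel}, the left-hand side of \eqref{approx} is therefore at most $C|W|(\eta\,\nu*|W|+|h|)$. We conclude using $|W|\leq3\nu*|W|$, the inequality $|W||h|\leq\eta|W|^2+\eta^{-1}|h|^2$, and Jensen's inequality.
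\end{proof}

\begin{proposition}{\bf (Transversal waves).}\label{bil}
There is $C_0=C_0(d,K)$ such that the following holds. For $i=1,2$ let $W_i$ be an elementary wave of frequency $\lambda_i$ and velocity $V_i$, with $N_p(W_i)$ defined through an admissible $A_i$ such that $\|A_i-A_0\|_{L^\infty}\leq\eta$. If $\lambda_1\leq\lambda_2$ and $|V_1-V_2|\geq C_0\eta\lambda_2$, then
\[
\big\||W_1||W_2|\big\|_{L^2(\R\times\T^d)}\lesssim\lambda_1^{\frac{d-1}2}N_\infty(W_1)N_2(W_2)\,.
\]
\end{proposition}
\begin{proof}
We normalize $N_\infty(W_1)=N_2(W_2)=1$. After permuting the coordinates, the first components $v_i$ of $V_i$ satisfy $|v_1-v_2|\geq d^{-1/2}C_0\eta\lambda_2$. Write $x=(y,x')\in\T\times\T^{d-1}$. Apply Lemma \ref{flux} to $W_i$, and let $\mathtt n_i,\mathtt m_i,\mathtt f_i,\mathtt g_i,\mathtt h_i$ be the integrals in $x'$ of $|W_i|^2,\rho_i,\phi_i^1,g_i,|h_i|^2$. They are functions of $(t,y)$, and they satisfy
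\begin{equation}\label{marg}
\pa_t\mathtt m_i+\pa_y\mathtt f_i=\mathtt g_i\,,\qquad|\mathtt m_i-\mathtt n_i|+\lambda_i^{-1}|\mathtt f_i-v_i\mathtt n_i|\leq C\eta\,\nu_i*\mathtt n_i+C\eta^{-1}\mathtt h_i=:\epsilon_i\,,
\end{equation}
where $\nu_i$ is now a probability measure on $\R^2$. By Bernstein's inequality in $y$, the following bounds hold on $\R\times\T$:
\begin{equation}\label{margb}
\|\mathtt n_1\|_{L^\infty}\lesssim\lambda_1\,,\qquad\|\mathtt h_1\|_{L^\infty}\lesssim\lambda_1^{-1}\,,\qquad\|\mathtt n_2\|_{L^1}\lesssim1\,,\qquad\|\mathtt h_2\|_{L^1}\lesssim\lambda_2^{-2}\,.
\end{equation}
In particular
\[
\mathcal B:=\sup_{(t_0,y_0)}\int_\R\int_\T\mathtt n_1(t+t_0,y+y_0)\,\mathtt n_2(t,y)\,dy\,dt
\]
is finite. We claim that $\mathcal B\lesssim1$. Fix $(t_0,y_0)$ and translate by this vector all the functions with index $1$. This does not affect \eqref{marg} and \eqref{margb}.

Let $\mathtt a$ be the $2\pi$-periodic function equal to $\frac12-\frac y{2\pi}$ on $(0,2\pi)$. Its derivative is the Dirac mass at $0$ minus $\frac1{2\pi}$. By \eqref{marg},
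\begin{align*}
\frac d{dt}\iint\mathtt a(y-y')\mathtt m_1(y)\mathtt m_2(y')\,dy\,dy'
&=\int(\mathtt f_1\mathtt m_2-\mathtt m_1\mathtt f_2)\,dy-\frac1{2\pi}\iint\big(\mathtt f_1(y)\mathtt m_2(y')-\mathtt m_1(y)\mathtt f_2(y')\big)dy\,dy'\\
&\quad+\iint\mathtt a(y-y')\big(\mathtt g_1(y)\mathtt m_2(y')+\mathtt m_1(y)\mathtt g_2(y')\big)dy\,dy'\,.
\end{align*}
By \eqref{cons}, the functions $\mathtt m_i$, $\lambda_i^{-1}\mathtt f_i$, $\lambda_i^{-1}\mathtt g_i$ are bounded in $L^\infty_tL^1_y$ for $i=1$, and in $L^1_tL^1_y$ for $i=2$. Integrating over $t\in\R$ we obtain
\begin{equation}\label{mor}
\Big|\int_\R\int_\T(\mathtt f_1\mathtt m_2-\mathtt m_1\mathtt f_2)\,dy\,dt\Big|\lesssim\lambda_2\,.
\end{equation}
On the other hand, \eqref{marg} and $|v_i|\leq C\lambda_i$ give
\[
\big|\mathtt f_1\mathtt m_2-\mathtt m_1\mathtt f_2-(v_1-v_2)\mathtt n_1\mathtt n_2\big|\leq C\lambda_2(\epsilon_1\mathtt n_2+\mathtt n_1\epsilon_2+\epsilon_1\epsilon_2)\,.
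\]
We expand the bracket on the right and integrate it. The terms which contain neither $\mathtt h_1$ nor $\mathtt h_2$ contribute at most $C\eta\mathcal B$, because the $\nu_i$ are probability measures. The others are $\lesssim1$ by \eqref{margb}, since $\lambda_1\leq\lambda_2$. Using \eqref{mor} and taking the supremum in $(t_0,y_0)$ we get
\[
|v_1-v_2|\,\mathcal B-C\eta\lambda_2\mathcal B\lesssim\lambda_2\,.
\]
The claim follows if $C_0\geq2\sqrt d\,C$. Finally $\sup_{x'}|W_1|^2\lesssim\lambda_1^{d-1}\mathtt n_1$ by Bernstein's inequality in $x'$, so that $\iint|W_1|^2|W_2|^2\,dx\,dt\lesssim\lambda_1^{d-1}\mathcal B$.
\end{proof}

\subsection{Proof of Theorem \ref{tri}}
We choose $\eta=\eta(d,K)\leq1/8$ so that $(C_0+2C_1)\eta\leq\kappa/4$. We then take $\delta_0$ from Lemma \ref{dec}, set $\delta:=\delta_0/2$, and normalize $\|w_i\|_{X_{A_i}}=1$.

\smallskip\noindent{\bf Almost constant coefficients.} Suppose first that $\|A_i-A_0\|_{L^\infty}\leq\delta_0$ for $i=1,2,3$. We expand the three functions in dyadic pieces $w_{i,\lambda_i}:=\Pi_{\lambda_i}w_i$, and denote by $e_{i,\lambda_i}$ the quantities of Lemma \ref{stab}. A triple contributes only if its smallest frequency is at most $4\mu$ and its two largest frequencies differ by a factor at most $8$. It is therefore enough to prove that, for each $\lambda_1$,
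\begin{equation}\label{goal}
\sum_{\lambda_1\leq\lambda_2\leq\lambda_3\leq8\lambda_2}\Big|\int_I\int_{\T^d}w_{1,\lambda_1}w_{2,\lambda_2}w_{3,\lambda_3}\,dx\,dt\Big|\lesssim|I|^{\frac12}\lambda_1^{\frac{d-1}2}\,,
\end{equation}
where the sum is over $\lambda_2,\lambda_3$, together with the same bound for the other orderings of the indices. We shall not use the spectral assumption on $w_1$ in proving \eqref{goal}, so the other orderings follow by symmetry.

By Lemma \ref{dec} we write $w_{i,\lambda_i}=U_i+R_i$, where $U_i$ is a sum of elementary waves and $\|U_i\|_{L^\infty L^2}\lesssim1$. The product equals
\[
R_1w_{2,\lambda_2}w_{3,\lambda_3}+U_1R_2w_{3,\lambda_3}+U_1U_2R_3+U_1U_2U_3\,.
\]
For the first term we sum in $\lambda_2,\lambda_3$ at fixed time, using \eqref{square}. The result is
\[
\lesssim\int_I\|R_1(t)\|_{L^\infty}dt\lesssim\lambda_1^{\frac d2}|I|^{\frac12}\|R_1\|_{L^2(I\times\T^d)}\lesssim|I|^{\frac12}\lambda_1^{\frac{d-1}2}\,.
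\]
The second and third terms have integral $\lesssim\lambda_1^{d/2}|I|^{1/2}\lambda_2^{-1/2}$, and the sum over $\lambda_2\geq\lambda_1$ is again acceptable.

For the last term, let $W_i$ be one of the waves in $U_i$, with velocity $V_i$. If the integral of $W_1W_2W_3$ is not zero, the spatial spectra contain points $\xi_i$ with $\xi_1+\xi_2+\xi_3=0$. They satisfy $|\xi_3|\geq\lambda_3/4$, and $|V_i-\sigma_i\nabla\omega(\xi_i)|\leq C_1\eta\lambda_i$ for suitable signs $\sigma_i$. By Lemma \ref{parallel} there is $i\in\{2,3\}$ such that
\[
|V_1-V_i|\geq(\kappa/4-2C_1\eta)\lambda_3\geq C_0\eta\lambda_i\,.
\]
We apply Proposition \ref{bil} to the pair $W_1,W_i$, and we estimate the remaining wave in $L^2_{t,x}$. By \eqref{decest} the integral is $\lesssim\lambda_1^{(d-1)/2}\|e_{2,\lambda_2}\|_{L^2(I)}\|e_{3,\lambda_3}\|_{L^2(I)}$. By \eqref{square} the sum of these quantities is $\lesssim\lambda_1^{(d-1)/2}|I|$. This proves \eqref{goal}.

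\smallskip\noindent{\bf General coefficients.} By \eqref{parlip} there is a small $\varepsilon=\varepsilon(K,M)>0$ such that $A_1$ oscillates by at most $\delta$ on the product of any interval of length $\varepsilon^2$ and any ball of radius $2\varepsilon$. Cutting $I$ into boundedly many pieces we may assume $|I|\leq\varepsilon^2$. Write $1$ as a finite sum of functions $\psi^3$, where each $\psi\in C^\infty(\T^d)$ is supported in a ball of radius $\varepsilon$. For one such $\psi$, let $\tilde\psi:\T^d\to[0,1]$ be smooth, equal to $1$ near ${\rm supp}\,\psi$, and supported in the doubled ball. Let $A_0$ be a value taken by $A_1$ on $I\times{\rm supp}\,\psi$, and set
\[
\tilde A_i:=A_0+\tilde\psi(A_i-A_0)\,.
\]
Since $\cA_K$ is convex, $\tilde A_i$ is $(K,M')$-admissible with $M'=M'(K,M)$. Moreover $\|\tilde A_i-A_0\|_{L^\infty}\leq\delta_0$, and we recall that $\delta_0$ does not depend on $M'$. As $\cD_{\tilde A_i}(\psi w_i)=\cD_{A_i}(\psi w_i)$, Lemma \ref{stab} gives $\|\psi w_i\|_{X_{\tilde A_i}}\lesssim1$. The previous case applies to $\Pi_{\leq4\mu}(\psi w_1)$, $\psi w_2$, $\psi w_3$. The remaining function
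\[
\Pi_{>4\mu}(\psi w_1)=\Pi_{>4\mu}\big((\Pi_{>\mu}\psi)w_1\big)
\]
has $L^\infty$ norm $\lesssim\|\Pi_{>\mu}\psi\|_{L^\infty}\mu^{d/2}\lesssim1$, so it contributes $\lesssim|I|$. \qed

\section{Energy estimates}\label{sec5}
We return to the notation of Section \ref{sec3}. Let $t_0$ be the left endpoint of $I$.

\begin{theorem}{\bf (Energy estimates).}\label{energy}
Let $u$ and $\tilde u$ be solutions of \eqref{real} on $I$ which satisfy \eqref{apriori}.

\noindent$(i)$ If $N>\max\{2d+11,r+m\}$ is an odd integer and $u\in C^0(I;H^N)$, then
\begin{equation}\label{high}
\|u\|_{L^\infty H^N}\leq C(M,N)\big(1+\|u(t_0)\|_{H^N}\big)\,.
\end{equation}

\noindent$(ii)$ One has
\begin{equation}\label{diff}
\|u-\tilde u\|_{L^\infty H^m}\leq C(M)\|u(t_0)-\tilde u(t_0)\|_{H^m}\,.
\end{equation}
\end{theorem}

\subsection{High norms}
Write $N=2k+1$ and $n:=N-m$, so that $\|z\|_{H^n}\sim\|u\|_{H^N}$, and put $\Theta(t):=1+\|u(t)\|_{H^N}$. Let $\cQ$ be the class of finite sums of monomials of weight at most $n+2$ in which every factor has order at most $n$. The next lemma handles all the terms in the derivative of the energy.

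\begin{lemma}\label{crit}
If $Q\in\cQ$ and $Y\in\cP_n$, then $\big|\int_I\int_{\T^d}QY\,dx\,dt\big|\lesssim|I|^{1/2}\sup_I\Theta^2$.
\end{lemma}
\begin{proof}
We may assume that $Q$ is a monomial. By Lemma \ref{book}$(ii)$ we have $\|Y\|_{L^2}\lesssim\Theta$, and also $\|Q\|_{L^2}\lesssim\Theta$ unless $Q$ has exactly two factors and weight $n+2$. In that case we move the coefficient into $Y$, and we are left with
\[
Q=\pa^\alpha z\,\pa^\beta z=\sum_\mu(\Pi_\mu\pa^\alpha z)(\Pi_{\geq\mu}\pa^\beta z)+\sum_\mu(\Pi_\mu\pa^\beta z)(\Pi_{>\mu}\pa^\alpha z)\,,
\]
where $|\alpha|+|\beta|=n+2$ and $|\alpha|,|\beta|\leq n$. The two sums are treated in the same way. The symbols of $\mu^{r-|\alpha|}\Pi_\mu\pa^\alpha$ are bounded in $\cN^r$, and those of $\mu^{n-|\beta|}\Pi_{\geq\mu}\pa^\beta$ are bounded in $\cN^n$. By Proposition \ref{uX}, the general term of the first sum is a product of components of two functions $f_\mu,g_\mu$, where $f_\mu$ has spectrum in $\{|\xi|\leq2\mu\}$ and
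\begin{equation}\label{fg}
\|f_\mu\|_{X_A}\|g_\mu\|_{X_A}\lesssim\mu^{|\alpha|-r}\mu^{|\beta|-n}\sup_I\Theta=\mu^{2-r}\sup_I\Theta\,.
\end{equation}
Now $Y$ is the sum of an element $Y'\in\cP_n'$ and of terms $c(z)\pa^\gamma z$ with $|\gamma|=n$. By Proposition \ref{uX} and Lemma \ref{stab}$(ii)$, each of the latter is a component of a function whose $X_A$ norm is $\lesssim\sup_I\Theta$. Theorem \ref{tri}, with $A_1=A_2=A_3=A$, bounds its contribution by a constant times
\[
|I|^{\frac12}\sup_I\Theta^2\sum_\mu\mu^{2-r+\frac{d-1}2}\log(2\mu)\,,
\]
and the series converges by \eqref{r}. As for $Y'$, Lemma \ref{book} gives $\|Y'\|_{H^1}\lesssim\Theta$. Choose $\varrho$ with $(d-1)/2<\varrho<r-2$. By \eqref{prod} we have $\|f_\mu Y'\|_{L^2}\lesssim\mu^\varrho\|f_\mu\|_{L^2}\Theta$, and \eqref{fg} again gives a convergent series.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{energy}$(i)$}]
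Let $w:=\pa_t^ku\in C^0(I;H^1)$, so that $w\in\cP_{n-1}$ and $\nabla w\in\cP_n$. Let $\cL_0:=\cL-B^0$ and define
\[
E:=\langle\cL_0w,w\rangle=\int_{\T^d}\big((A^{jl}\pa_lw,\pa_jw)+2(B^j\pa_jw,w)\big)dx\,.
\]

\noindent\emph{Step 1: coercivity.} The matrix $A$ is Lipschitz in $x$ with values in $\cA_K$, and $B^j$ is bounded. Hence G\aa rding's inequality gives $\|w\|_{H^1}^2\leq CE+C\|w\|_{L^2}^2$. The operator $\cS_k$ has Lipschitz coefficients, and its symbol has an inverse of size $O(|\xi|^{-2k})$. By freezing the coefficients one obtains the usual elliptic estimate $\|v\|_{H^{2k}}\lesssim\|\cS_kv\|_{L^2}+\|v\|_{L^2}$. We apply it to $v=\pa_lu$. By \eqref{top} we have $\pa_lw-\cS_k\pa_lu\in\cP_n'$. By Lemma \ref{book}$(ii)$ this difference and $w$ itself have $L^2$ norm $\lesssim1+\|u\|_{H^{N-1}}$. Thus $\|u\|_{H^N}^2\leq CE+C(1+\|u\|_{H^{N-1}}^2)$. Interpolating $H^{N-1}$ between $H^N$ and $L^2$, we conclude that
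\begin{equation}\label{coer}
C^{-1}\Theta^2-C\leq E\leq C\Theta^2\,.
\end{equation}

\noindent\emph{Step 2: the equation for $w$.} Since $\pa_t\cE(u)=\cL u_t$, we have
\begin{equation}\label{eqw}
w_t=J(\cL_0w+f)\,,\qquad f:=B^0w+\sum_{i=1}^{k-1}\binom{k-1}i(\pa_t^i\cL)\,\pa_t^{k-i}u\,.
\end{equation}
By \eqref{lin}, $\cL=\sum_{|\gamma|\leq2}b_\gamma\pa^\gamma$ with $b_\gamma\in\cP_{2-\max\{|\gamma|,m\}}$. For $1\leq i\leq k-1$, each of $\pa_t^ib_\gamma$ and $\pa^\gamma\pa_t^{k-i}u$ has weight at most $2k-m=n-1$, and their product has weight at most $2k+2-m=n+1$. The same is true of $B^0$ and $w$. So $f$ consists of monomials of weight at most $n+1$ whose factors have order at most $n-1$. It follows that $\nabla f$ and $(B^j)^TJf$ belong to $\cQ$. Since $n>d/2+2$, the inequality \eqref{moser} applied to $\nabla^2z$ also shows that $f\in C^0(I;H^1)$.

\smallskip\noindent\emph{Step 3: the energy identity.} We claim that
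\begin{equation}\label{ident}
\frac{dE}{dt}=\langle(\pa_t\cL_0)w,w\rangle+2\langle\cL_0w,Jf\rangle\,.
\end{equation}
Formally this follows from $\langle\cL_0w,J\cL_0w\rangle=0$. To justify it we regularize in time, as in \cite{Str}. Denote by a subscript $\varepsilon$ the mollification in $t$ at scale $\varepsilon$, in the interior of $I$. The map $t\mapsto\cL_0$ is $C^1$ with values in the bounded operators from $H^1$ to $H^{-1}$. Hence \eqref{eqw} gives
\[
\cL_0w_\varepsilon=-J\pa_tw_\varepsilon-f_\varepsilon+O_{H^{-1}}(\varepsilon)\,.
\]
Moreover $\varepsilon\|\pa_tw_\varepsilon\|_{H^1}\to0$, because $w\in C^0(I;H^1)$. Therefore, locally uniformly in time,
\[
\langle\cL_0w_\varepsilon,\pa_tw_\varepsilon\rangle=-\langle f_\varepsilon,\pa_tw_\varepsilon\rangle+o(1)\longrightarrow-\langle f,w_t\rangle=\langle\cL_0w,Jf\rangle\,.
\]
Differentiating $\langle\cL_0w_\varepsilon,w_\varepsilon\rangle$ and letting $\varepsilon\to0$ we obtain \eqref{ident}.

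\smallskip\noindent\emph{Step 4: conclusion.} The right-hand side of \eqref{ident} is the integral over $\T^d$ of
\[
\big((\pa_tA^{jl})\pa_lw+2(\pa_tB^j)^Tw+2(B^j)^TJf\,,\,\pa_jw\big)+2\big(J\pa_jf\,,\,A^{jl}\pa_lw+(B^j)^Tw\big)\,.
\]
In both products the left entry is in $\cQ$ and the right entry is in $\cP_n$. By Lemma \ref{crit} and \eqref{coer}, on every subinterval $I'=[t',t'']$ of $I$,
\[
\sup_{I'}\Theta^2\leq C\Theta(t')^2+C|I'|^{\frac12}\sup_{I'}\Theta^2\,,\qquad C=C(M,N)\,.
\]
For $|I'|\leq(2C)^{-2}$ the last term can be absorbed. A bounded number of iterations gives \eqref{high}.
\end{proof}

\subsection{Differences of solutions}
\begin{proof}[{\bf Proof of Theorem \ref{energy}$(ii)$}]
The function $v:=u-\tilde u$ solves $v_t=J\bar\cL v$, where $\bar\cL$ is the average over $\theta\in[0,1]$ of the operators \eqref{lin} at $\tilde u+\theta v$. We denote its coefficients by $\bar A,\bar B^j,\bar B^0$. In this proof the classes $\cP_n$ are built on the pair $(z,\tilde z)$, and Lemma \ref{book}$(iii)$ remains valid. By the convexity of $\cA_K$, the coefficient $\bar A$ is admissible. By interpolation, for some $\vartheta>0$,
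\[
\|A(z)-\bar A\|_{L^\infty}+\|A(\tilde z)-\bar A\|_{L^\infty}\lesssim\|z-\tilde z\|_{L^\infty}\lesssim\|v\|_{H^m}^\vartheta\,.
\]
So there is $\varepsilon_0=\varepsilon_0(M)>0$ such that the left-hand side is less than the number $\delta$ of Theorem \ref{tri} whenever $\|v\|_{H^m}\leq\varepsilon_0$.

We shall construct an energy $E\sim\|v\|_{H^m}^2$, Lipschitz in time, such that
\begin{equation}\label{dE}
\frac{dE}{dt}=\sum\int_{\T^d}Z\,W\,W'\,dx+O(\|v\|_{H^m}^2)\,.
\end{equation}
Here the sum is finite, $Z\in\cP_2$, and $W,W'$ are components of functions whose $X_{\bar A}$ norm on any subinterval $I'$ is $\lesssim\|v\|_{L^\infty(I';H^m)}$. The computations below are legitimate because $r>2$, so that $v\in L^\infty H^{m+2}$ and $v_t\in L^\infty H^m$.

\smallskip\noindent\emph{The case $m=1$.} Let $E:=\langle\bar\cL v,v\rangle+\Lambda\|v\|_{L^2}^2$, with $\Lambda$ so large that $E\sim\|v\|_{H^1}^2$ by G\aa rding's inequality. Then
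\[
\frac{dE}{dt}=\langle(\pa_t\bar\cL)v,v\rangle+2\Lambda\langle J\bar\cL v,v\rangle=\int_{\T^d}\big((\pa_t\bar A^{jl})\pa_lv,\pa_jv\big)dx+O(\|v\|_{H^1}^2)\,.
\]
We estimated the terms containing $\pa_t\bar B^j,\pa_t\bar B^0\in\cP_2$ by \eqref{prod}. Since $\bar B^j$ is Lipschitz in $x$, we have $\|\cD_{\bar A}v\|_{L^2}\lesssim\|v\|_{H^1}$. Hence
\[
\cD_{\bar A}\pa_iv=\pa_i\cD_{\bar A}v-J\pa_j\big((\pa_i\bar A^{jl})\pa_lv\big)
\]
has $H^{-1}$ norm $\lesssim\|v\|_{H^1}$. This gives \eqref{dE}, with $W,W'$ components of $\nabla v$.

\smallskip\noindent\emph{The case $m=0$.} Now $\bar A^{jl}=\delta_{jl}\,\varpi S$, where $\varpi>0$ is a scalar and $S$ is a symmetric positive matrix with $\det S=1$. Both are smooth functions of $(u,\tilde u)$. The antisymmetric matrix $\bar B^j-(\bar B^j)^T$ equals $b_jJ$ for a scalar $b_j\in\cP_1$. Therefore
\[
v_t=-J\pa_j(\varpi S\pa_jv)-b_j\pa_jv+Z_0v\,,\qquad Z_0\in\cP_2\,.
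\]
Thus $\cD_{\bar A}v=-\pa_j(b_jv)+(\pa_jb_j+Z_0)v$, which has $H^{-1}$ norm $\lesssim\|v\|_{L^2}$ by \eqref{prod}. Let $E:=\langle Sv,v\rangle$. Differentiating the identity $SJS=J$ we see that $(\pa_jS)JS$ is symmetric. Since $(S\pa_jv,JS\pa_jv)=0$, two integrations by parts give
\[
-2\langle Sv,J\pa_j(\varpi S\pa_jv)\rangle=2\langle v,\varpi(\pa_jS)JS\pa_jv\rangle=-\big\langle\pa_j\big(\varpi(\pa_jS)JS\big)v,v\big\rangle\,.
\]
Consequently
\[
\frac{dE}{dt}=\big\langle\big[\pa_tS-\pa_j\big(\varpi(\pa_jS)JS\big)+\pa_j(b_jS)+2SZ_0\big]v,v\big\rangle\,.
\]
The matrix in square brackets is in $\cP_2$. This gives \eqref{dE}, with $W,W'$ components of $v$.

\smallskip\noindent\emph{Conclusion.} Let $I'$ be a subinterval on which $\|v\|_{H^m}\leq\varepsilon_0$. Up to a bounded function, $Z$ is a sum of terms $c(z,\tilde z)\pa^\alpha z$ and $c(z,\tilde z)\pa^\alpha\tilde z$ with $|\alpha|=2$. We move $c$ onto $W'$ by Lemma \ref{stab}$(ii)$. By Proposition \ref{uX}, the pieces $\Pi_\mu\pa^\alpha z$ and $\Pi_\mu\pa^\alpha\tilde z$ have norm $\lesssim\mu^{2-r}$ in $X_{A(z)}$ and $X_{A(\tilde z)}$ respectively. We apply Theorem \ref{tri} with $A_1=A(z)$ or $A_1=A(\tilde z)$, and $A_2=A_3=\bar A$. Summing in $\mu$ by means of \eqref{r}, we find that the oscillation of $E$ on $I'$ is $\lesssim|I'|^{1/2}\|v\|^2_{L^\infty(I';H^m)}$.

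Absorbing and iterating as before, we obtain $C_*=C_*(M)\geq1$ such that $\|v(t)\|_{H^m}\leq C_*\|v(t_0)\|_{H^m}$ as long as $\|v\|_{H^m}\leq\varepsilon_0$ on $[t_0,t]$. If $\|v(t_0)\|_{H^m}\leq\varepsilon_0/(2C_*)$, this bound extends to all of $I$ by continuity. Otherwise \eqref{diff} follows from $\|v(t)\|_{H^m}\leq2M$.
\end{proof}

\section{Proof of the main Theorems \ref{main} and \ref{main2}}\label{sec6}
In both theorems $s_0>(d+3)/2+m$. We choose $r$ as in \eqref{r} and such that $0<s_0-r-m\leq2$. Smooth solutions are supplied by the following result.

\begin{theorem}{\bf (Feola--Iandoli, \cite[Theorem 1.2]{FI}).}\label{FIthm}
Assume Hypothesis \ref{hyp} and let $N>2d+11$. For every $R>0$ there is $T>0$ such that, whenever $\|u_0\|_{H^N}\leq R$, the problem \eqref{NLS} has a unique solution in $C^0([0,T);H^N)\cap C^1([0,T);H^{N-2})$.
\end{theorem}

Let $u_0$ be smooth. For each large odd $N$ there is a maximal $H^N$ solution, defined on some $[0,T_N)$. If $T_N<\infty$ its $H^N$ norm is unbounded, and by \eqref{high} so is its $H^{r+m}$ norm. By uniqueness, $T_N$ does not depend on $N$. Hence \emph{smooth data give smooth solutions, which can be continued as long as they are bounded in $H^{r+m}$}.

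Now let $s\geq s_0$ and $u_0\in H^s$, with $\|u_0\|_{H^{s_0}}\leq R$. For $j\geq0$ let $u^j$ be the smooth solution with datum $u_0^j:=\Pi_{\leq2^j}u_0$. Fix an odd $N>\max\{2d+11,s+1\}$ and set
\[
\gamma_j(u_0):=2^{-j(N-s)}\big(1+\|u_0^j\|_{H^N}+\|u_0^{j+1}\|_{H^N}\big)+2^{j(s-m)}\|u_0^{j+1}-u_0^j\|_{H^m}\,.
\]
Summing geometric series on the Fourier side one finds
\begin{equation}\label{gamma}
\|\gamma(u_0)\|_{\ell^2}\lesssim1+\|u_0\|_{H^s}\,,\qquad\|\gamma(u_0)-\gamma(\tilde u_0)\|_{\ell^2}\lesssim\|u_0-\tilde u_0\|_{H^s}\,.
\end{equation}

\begin{lemma}\label{interp}
Suppose that $u^0,\dots,u^{j_1}$ exist on $I=[0,T']$, $T'\leq1$, and satisfy \eqref{apriori} with $M=R+1$. Then for $0\leq j_0\leq j_1$
\begin{equation}\label{tail}
\|u^{j_1}-u^{j_0}\|_{L^\infty H^s}\leq C\Big(\sum_{j\geq j_0}\gamma_j(u_0)^2\Big)^{\frac12}\,,\qquad\|u^{j_1}\|_{L^\infty H^s}\leq C(1+\|u_0\|_{H^s})\,,
\end{equation}
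where $C$ depends on $R$ and $s$, but not on $T',j_0,j_1$.
\end{lemma}
\begin{proof}
By Theorem \ref{energy}, for $j<j_1$ and $t\in I$,
\[
\|u^{j+1}-u^j\|_{H^m}\lesssim2^{-j(s-m)}\gamma_j\,,\qquad\|u^{j+1}-u^j\|_{H^N}\lesssim2^{j(N-s)}\gamma_j\,.
\]
As $s-m\geq1$ and $N-s\geq1$, this implies $\|\Pi_{2^i}(u^{j+1}-u^j)\|_{H^s}\lesssim2^{-|i-j|}\gamma_j$. The first bound follows by summing in $j$ and using Young's inequality. For the second we take $j_0=0$ and use \eqref{gamma}, together with \eqref{high} for $u^0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{main} and \ref{main2}}]
We first bound the lifespan of the $u^j$ from below, and then we pass to the limit.

\smallskip\noindent{\bf A common lifespan.} Under the assumptions of Lemma \ref{interp} with $s=s_0$, the functions $u^j$, $j\leq j_1$, are bounded in $H^{s_0}$ by a constant depending only on $R$. By \eqref{real} the same holds for $\pa_tu^j$ in $H^{s_0-2}$. By interpolation
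\[
\|u^j(t)-u_0^j\|_{H^{r+m}}\leq C(R)\,t^{(s_0-r-m)/2}\,.
\]
Choose $T=T(R)\leq1$ so that the right-hand side is at most $1/2$ for $t\leq T$. Since $\|u_0^j\|_{H^{r+m}}\leq R$, on $[0,T'] \cap [0,T]$ the bound $R+1$ improves to $R+1/2$. Fix $j_1$. By continuity in time and the continuation criterion above, $u^0,\dots,u^{j_1}$ exist on $[0,T]$ and satisfy \eqref{apriori} with $M=R+1$. As $j_1$ is arbitrary, this holds for every $u^j$. Therefore \eqref{tail} holds on $[0,T]$ for every $s\geq s_0$ such that $u_0\in H^s$.

\smallskip\noindent{\bf Strong solutions.} By \eqref{gamma} and \eqref{tail}, the sequence $u^j$ converges in $C^0([0,T];H^s)$ to a function $u$ with $u(0)=u_0$, and
\begin{equation}\label{tail2}
\|u-u^{j_0}\|_{L^\infty H^s}\leq C\Big(\sum_{j\geq j_0}\gamma_j(u_0)^2\Big)^{\frac12}\,.
\end{equation}
Since $s-1>d/2$, the map $\cE:H^s\to H^{s-2}$ is continuous. Hence $u$ solves \eqref{real} and belongs to $C^1([0,T];H^{s-2})$.

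\smallskip\noindent{\bf Uniqueness.} Any solution in $L^\infty([0,T];H^{s_0})$ satisfies \eqref{apriori} for some $M$, so uniqueness follows from \eqref{diff}. The solutions just constructed satisfy \eqref{apriori} with $M=R+1$. Thus \eqref{diff} also gives \eqref{lipmain} and its $L^2$ version.

\smallskip\noindent{\bf Continuity of the solution map.} Let $u_{0,n}\to u_0$ in $H^s$, with $\|u_{0,n}\|_{H^{s_0}}\leq R$, and let $u_n$, $u_n^j$ be the corresponding solutions. For fixed $j_0$, the sequence $u_n^{j_0}$ converges to $u^{j_0}$ in $L^\infty H^m$ by \eqref{diff}, and it is bounded in $L^\infty H^N$ by \eqref{high}. So it converges in $L^\infty H^s$. By \eqref{tail2} and \eqref{gamma},
\[
\limsup_{n\to\infty}\|u_n-u\|_{L^\infty H^s}\leq2C\Big(\sum_{j\geq j_0}\gamma_j(u_0)^2\Big)^{\frac12}\,.
\]
The right-hand side tends to zero as $j_0\to\infty$, which completes the proof.
\end{proof}

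\begin{thebibliography}{99}

\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru and C. Zuily, \emph{Nonlinear interpolation and the flow map for quasilinear equations}, arXiv:2410.06909.

\bibitem{BHM} P. Baldi, E. Haus and R. Montalto, \emph{Controllability of quasi-linear Hamiltonian NLS equations}, J. Differential Equations 264 (2018).

\bibitem{BMM} M. Berti, A. Maspero and F. Murgante, \emph{Local well posedness of the Euler--Korteweg equations on $\T^d$}, J. Dynam. Differential Equations 33 (2021), 1475--1513.

\bibitem{BS} J. L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A 278 (1975), 555--601.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004), 569--605.

\bibitem{FI1} R. Feola and F. Iandoli, \emph{Local well-posedness for quasi-linear NLS with large Cauchy data on the circle}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 36 (2019), 119--164.

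\bibitem{FI} R. Feola and F. Iandoli, \emph{Local well-posedness for the quasi-linear Hamiltonian Schr\"odinger equation on tori}, J. Math. Pures Appl. 157 (2022), 243--281; arXiv:2003.04815.

\bibitem{Ian} F. Iandoli, \emph{On the quasilinear Schr\"odinger equations on tori}, arXiv:2309.06117.

\bibitem{IT1} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic dispersive equations, Part III: the quasilinear Schr\"odinger flow}, arXiv preprint (2023).

\bibitem{IT2} M. Ifrim and D. Tataru, \emph{Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions}, arXiv:2404.09970.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{The Cauchy problem for quasi-linear Schr\"odinger equations}, Invent. Math. 158 (2004), 343--388.

\bibitem{MMT2} J. L. Marzuola, J. Metcalfe and D. Tataru, \emph{Quasilinear Schr\"odinger equations, II: small data and cubic nonlinearities}, Kyoto J. Math. 54 (2014); arXiv:1208.0544.

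\bibitem{MMT3} J. L. Marzuola, J. Metcalfe and D. Tataru, \emph{Quasilinear Schr\"odinger equations III: large data and short time}, Arch. Ration. Mech. Anal. 242 (2021); arXiv:2001.01014.

\bibitem{PTV} F. Planchon, N. Tzvetkov and N. Visciglia, \emph{On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds}, Anal. PDE 10 (2017), 1123--1147.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem{Str} W. A. Strauss, \emph{On continuity of functions with values in various Banach spaces}, Pacific J. Math. 19 (1966), 543--551.

\bibitem{Tay} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{TZ} L. Tu and Y. Zhou, \emph{Low-regularity Schr\"odinger map flow on high-dimensional periodic domains}, arXiv:2606.12926.

\end{thebibliography}

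\end{document}
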